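\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hb}{\overline{H}}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}

\title[Denominators]{On denominators and divisible classes in integral overconvergent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Frobenius slopes give the exact growth rate of the denominators of integral forms in the top rigid cohomology of an affine smooth variety, with coefficients in any overconvergent $F$-isocrystal. We also bound the divisible part of integral overconvergent de Rham--Witt cohomology modulo torsion for non-affine varieties, and determine it in all degrees for complements of complete intersections and of finite sets.
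\end{abstract}
\maketitle

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$, with Witt ring $W$ and $K=W[1/p]$. The rigid cohomology of a smooth variety $X$ over $k$ can be computed by complexes defined over $W$: the Monsky--Washnitzer complex \cite{MW} if $X$ is affine, and the overconvergent de Rham--Witt complex of Davis--Langer--Zink \cite{DLZ} if $X$ is quasi-projective. The integral classes form a $W$-submodule
\[ \Hb^n(X)\subset H^n_{\rig}(X/K). \]

Ertl--Shiho \cite{ES} discovered that $\Hb^n(X)$ need not be finitely generated. They reduced forms of large degree on certain plane curves to a fixed basis, found unbounded denominators, and conjectured that this happens on every affine curve of positive genus. Caro--D'Addezio \cite{CD} then proved that, for affine $X$, the module $\Hb^n(X)$ is the sum of the part of slopes $<n$ and a lattice in the part of slope $n$. This settles the conjecture. They also proved a corresponding separation theorem for unit-root coefficients. On the quantitative side, point counting algorithms rely on upper bounds for the same denominators, of the shape $p^{n\log_pN+O(1)}$ for forms with poles of order $N$; see \cite{K01}, \cite{DV} and \cite{AKR}.

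These results leave three questions. How fast do the denominators really grow? What happens for general coefficients, such as those coming from a family of varieties, which have several slopes and a varying Newton polygon? What happens if $X$ is not affine? Our first theorem answers the first two questions in top degree.

\begin{theorem}[= a special case of Theorem \ref{main} and Corollaries \ref{cordiv}, \ref{corpoly}]\label{intro1}
Let $X$ be an affine smooth variety of dimension $d\geq1$, and let $M$ be an irreducible overconvergent $F$-isocrystal on $X$ with highest generic slope $\mu$. Choose a basis $c_1,\dots,c_h$ of $H^d_{\rig}(X,M)$ in which $c_i$ has slope $\lambda_i$. Then the lattice spanned by the classes of integral forms of degree at most $N$ agrees with
\[ \bigoplus_{i=1}^h p^{-\lfloor (d+\mu-\lambda_i)\log_pN\rfloor}\,Wc_i \]
up to a power of $p$ which stays bounded as $N\to\infty$. In particular, a class is infinitely divisible in the integral cohomology modulo torsion if and only if it lies in the part of slopes $<d+\mu$.
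\end{theorem}

Theorem \ref{main} removes the irreducibility assumption. It holds in all cohomological degrees if $M$ has a single generic slope, for example if $M$ is constant. No hypothesis is made on the ramification of $M$, on its Newton polygons at closed points, or on compactifications of $X$. The lattices in Theorem \ref{intro1} are defined without Frobenius, so the integral de Rham complex alone determines the slope filtration, up to the shift by $\mu$.

The result is a global counterpart of Dwork's theory of logarithmic growth of solutions on a disc \cite{Dw}. There, Chiarellotto--Tsuzuki \cite{CT11} conjectured, and Ohkubo \cite{O} proved, that under a purity condition the growth filtration is the slope filtration shifted by the highest generic slope. Like Ohkubo, we use that certain annihilators are subobjects. In place of slope theory over Robba rings we use a compactness argument for Dwork's operator $\psi$. It is modelled on the stabilization of the images of a Cartier operator \cite{BB}, and it works in any dimension.

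For the third question, let $D^n(X)$ be the maximal divisible submodule of $\Hb^n(X)$. It vanishes exactly when $\Hb^n(X)$ is finitely generated.

\begin{theorem}[= a special case of Theorem \ref{open}]\label{intro2}
Let $Y$ be a projective smooth variety, and let $Z\subset Y$ be a nonempty closed subset of codimension $c\geq1$ which is finite or is an intersection of $c$ ample divisors. Then, for every $n$, the space $D^n(Y\setminus Z)$ is the part of $H^n_{\rig}((Y\setminus Z)/K)$ of slopes $<n-c+1$.
\end{theorem}

For instance, removing one point from a K3 surface of finite height leaves $H^2_{\rig}$ unchanged but makes $\Hb^2$ infinitely generated.

In two situations we obtain only bounds: in degrees $n<d$ for coefficients with several generic slopes, and for general non-affine varieties. Remarks \ref{kummer} and \ref{strict} show that our formulas do fail there. We do not address the construction of a finitely generated integral theory, for which see \cite{ESS}.

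\subsection*{Conventions}
Varieties are integral and separated. We write $\nu_p$ for the $p$-adic valuation. For an $F$-isocrystal $H$ over $k$, we write $H=\bigoplus_\lambda H_\lambda$ for the slope decomposition and put $H_{<t}=\bigoplus_{\lambda<t}H_\lambda$. Since $W$ is complete, a $W$-submodule of a finite dimensional $K$-vector space is the direct sum of a $K$-subspace, its \emph{divisible part}, and a finite free module.

For a $W$-submodule $U$ of a $K$-vector space and a real number $t$, we put $p^tU:=p^{\lceil t\rceil}U$. For families $(U_N)$, $(V_N)$ of submodules, $U_N\preceq V_N$ means that there is a constant $C$ with $p^CU_N\subset V_N$ for all large $N$. We write $U_N\asymp V_N$ if also $V_N\preceq U_N$.

\section{Monsky--Washnitzer cohomology with coefficients}

This section fixes notation and relates the generic slopes of an $F$-isocrystal to the size of the iterates of Frobenius and of its left inverse.

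Let $X$ be an affine smooth variety of dimension $d\geq1$. Let $A$ be a smooth $W$-algebra lifting its coordinate ring, let $A^\dagger$ be the weak completion, and put $R=A^\dagger[1/p]$. The ring $A^\dagger$ is a noetherian domain with $p$ in its Jacobson radical, and $\nu_p$ is a valuation on $R$. We write $\Omega^n$ for the projective $A^\dagger$-module of continuous $n$-forms. Choose a lift $\varphi:A^\dagger\to A^\dagger$ of the absolute Frobenius, compatible with the Frobenius of $W$. It is finite and flat of degree $p^d$. For these facts see \cite{MW}, \cite{vdP}.

An overconvergent $F$-isocrystal on $X$ is a finite projective $R$-module $M$ with an integrable connection $\nabla$ and a horizontal isomorphism $\varphi^*M\cong M$ \cite[\S2.5]{B}. Its rigid cohomology is $H^n(M):=H^n(M\otimes\Omega^\bullet)$. A finite $R$-module with integrable connection is projective. By comparing ranks, one deduces that an $R$-submodule of $M$ stable under $\nabla$ and $\varphi$ is a subobject.

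\begin{fact}\label{fact1}
\begin{enumerate}
\item {\rm\cite{K06}} The spaces $H^n(M)$ are finite dimensional over $K$.
\item {\rm\cite[\S8]{MW}, \cite[\S3]{vdP}} Dividing the trace map of $\varphi$ by $p^d$ gives an additive operator $\psi$ on $\Omega^\bullet[1/p]$. It commutes with the differential and satisfies $\psi(1)=1$, $\psi(\varphi(\alpha)\wedge\beta)=\alpha\wedge\psi(\beta)$ and $p^d\psi(\Omega^d)\subset\Omega^d$.
\end{enumerate}
\end{fact}

We have $\varphi(\Omega^n)\subset p^n\Omega^n$. The perfect pairing $\Omega^{d-n}\times\Omega^n\to\Omega^d$ and Fact \ref{fact1}(ii) then give
\begin{equation}\label{psiint}
p^n\psi(\Omega^n)\subset\Omega^n .
\end{equation}
Using $\varphi^*M\cong M$, we extend $\psi$ to $M\otimes\Omega^\bullet$ by $\psi(\varphi(v)\otimes\beta)=v\otimes\psi(\beta)$. This operator commutes with $\nabla$ and satisfies $\psi\varphi=1$. Hence $\varphi$ is bijective on $H^n(M)$, with inverse $\psi$.

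A \emph{lattice} in a finite projective $R$-module $E$ is a finite $A^\dagger$-submodule $\cE$ with $\cE[1/p]=E$. For a lattice $\cM\subset M$, let $\Hb^n(\cM)\subset H^n(M)$ be the set of classes of closed forms in $\cM\otimes\Omega^n$. If $\cM$ is stable under $\nabla$, this is $H^n(\cM\otimes\Omega^\bullet)$ modulo torsion. Its divisible part does not depend on $\cM$ and is denoted by $D^n(M)$.

Let $\cO$ be the completion of $A^\dagger_{(p)}$. The \emph{generic slopes} of $M$ are the slopes of the $\varphi$-module $M\otimes\cO$ over $\cO[1/p]$. For $M\neq0$, we write $\mu_-(M)$ for the lowest and $\mu_+(M)$ for the highest one, or simply $\mu_\pm$.

\begin{lemma}\label{slopes}
Let $M\ne0$ and let $\cE$ be a lattice in $M\otimes\Omega^n$.
\begin{enumerate}
\item As $m\to\infty$, we have $\varphi^m\cE\preceq p^{m(n+\mu_-)}\cE$ and $\psi^m\cE\preceq p^{-m(n+\mu_+)}\cE$.
\item Let $n=d$. If $\psi^m\cE\subset p^{-md-a}\cE$ for some integers $m\geq1$ and $a$, then $\mu_+\leq a/m$.
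\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\cE=\cM\otimes\Omega^n$ for a lattice $\cM\subset M$: statement (i) is independent of the lattice, and in (ii) the module $\Omega^d$ is invertible. Let $\cM_m$ be the $A^\dagger$-span of $\varphi^m(\cM)$. Choose generators $u_i$ of $\cM$ and linear forms $\ell_i:M\to R$ with $v=\sum\ell_i(v)u_i$ for all $v$. Choose $C$ with $\ell_i(\cM)\subset p^{-C}A^\dagger$. Pulling back by $\varphi^m$ gives linear forms $\ell_{i,m}$ on $M$ with
\[ v=\sum_i\ell_{i,m}(v)\varphi^m(u_i),\qquad \ell_{i,m}(\cM_m)\subset p^{-C}A^\dagger. \]
As $R\cap\cO=A^\dagger$, it follows that $M\cap\cO\cM_m\subset p^{-C}\cM_m$ for all $m\geq0$.

(i) The Dieudonn\'e--Manin theorem gives $p^{m\mu_+}\cO\cM\preceq\cO\cM_m\preceq p^{m\mu_-}\cO\cM$; cf.\ \cite[\S1.4]{Ka}. By the preceding remark,
\[ p^{m\mu_+}\cM\preceq\cM_m\preceq p^{m\mu_-}\cM . \]
Now use $\varphi^m\cE\subset p^{mn}\cM_m\otimes\Omega^n$ and the inclusion $\psi^m(\cM_m\otimes\Omega^n)\subset p^{-mn}\cE$, which follows from \eqref{psiint}.

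(ii) Put $V=p^d\psi$ and $F=p^{-d}\varphi$. Both preserve $\Omega^d$, and $VF=1$. If $g\in A^\dagger$ and $\eta\in\Omega^d$ are nonzero modulo $p$, then
\[ V^m(g\cdot g^{p^m-1}F^m\eta)\equiv V^m(\varphi^m(g)F^m\eta)=g\eta\not\equiv0\pmod p. \]
Consequently, an element $g\in R$ with $V^m(g\Omega^d)\subset p^t\Omega^d$ has $\nu_p(g)\geq t$. For $v\in\cM$ and $\eta\in\Omega^d$, the hypothesis gives
\[ V^m(\ell_{i,m}(v)\eta)=(\ell_i\otimes1)V^m(v\otimes\eta)\in p^{-a-C}\Omega^d. \]
So $p^{a+C}\cM\subset\cM_m$, which implies $\mu_+\leq(a+C)/m$. The hypothesis also holds for $(jm,ja)$, for every $j\geq1$. Letting $j\to\infty$ finishes the proof.
\end{proof}

\section{Forms of bounded degree}

We now filter the de Rham complex by degree and examine how $\varphi$ and $\psi$ move the filtration.

Choose generators $x_1,\dots,x_s$ of $A$ over $W$. They give a surjection $T:=W[x_1,\dots,x_s]^\dagger\to A^\dagger$. Lift $\varphi$ to $T$ in the form $\varphi(x_i)=x_i^p+pg_i$. For real numbers $N\geq1$ and $\epsilon$, put
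\[ T_N^\epsilon:=\Big\{\sum_Ia_Ix^I \;\Big|\; a_I\in K,\ \nu_p(a_I)\geq |I|/N-\epsilon\Big\}\subset T[1/p]. \]
We have $T_N^\epsilon T_N^{\epsilon'}\subset T_N^{\epsilon+\epsilon'}$ and $T_N^{\epsilon-1}=pT_N^\epsilon$. Moreover, $T_N^\epsilon\subset T$ if $\epsilon<1$.

\begin{definition}
Let $\cE$ be a lattice in $E=M\otimes\Omega^n$, with generators $e_1,\dots,e_r$. Put
\[ B_N^\epsilon:=\sum_iT_N^\epsilon e_i,\qquad B_N:=B_N^0. \]
We denote by $L_N=L^n_N(M)\subset H^n(M)$ the set of classes of closed forms in $B_N$.
\end{definition}

Thus a form in $B_N$ has degree at most $jN$ modulo $p^{j+1}$. In top degree we will be able to replace $B_N$ by polynomial forms (Corollary \ref{corpoly}).

For each element $\sum a_Ix^I$ of $T$ there is a $C$ with $\nu_p(a_I)\geq\max(0,|I|/C-1)$. Hence, for each $v\in\cE$, there is a $C$ such that
\begin{equation}\label{small}
v\in B_N^{C/N}\qquad\text{for all }N\geq C.
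\end{equation}
In particular, the families $B_N$ and $L_N$ are independent of $\cE$ and of the $e_i$, up to $\asymp$.

\begin{lemma}\label{move}
Let $b\geq1$ and let $\theta:\cE\to\cE$ be additive. There is a constant $C$ such that the following hold for all $N\geq C$ and all $\epsilon$.
\begin{enumerate}
\item $\varphi(T_N^\epsilon)\subset T_{pN}^\epsilon$.
\item If $\theta(fv)=\varphi^b(f)\theta(v)$ for all $f,v$, then $\theta(B_N^\epsilon)\subset B_{p^bN}^{\epsilon+C/N}$.
\item If $\theta(\varphi^b(f)v)=f\theta(v)$ for all $f,v$, then $\theta(B_{p^bN}^\epsilon)\subset B_N^{\epsilon+C/N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_0$ be the Frobenius lift on $T$ with $\varphi_0(x_i)=x_i^p$. For large $N$ we have $pg_i\in T_{pN}^{-1/2}$. So $\varphi(x^I)-x^{pI}\in T_{pN}^{|I|/N-1/2}$, and therefore
\[ (\varphi-\varphi_0)(T_N^\epsilon)\subset T_{pN}^{\epsilon-1/2}. \]
This gives (i). Applying \eqref{small} to the $\theta(e_i)$ gives (ii).

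Any $f\in T_{pN}^\epsilon$ can be written as $\sum_Jx^J\varphi_0(f_J)$ with $J\in\{0,\dots,p-1\}^s$ and $f_J\in T_N^\epsilon$. Replacing $\varphi_0$ by $\varphi$ produces an error in $T_{pN}^{\epsilon-1/2}$. By successive approximation, $T_{pN}^\epsilon\subset\sum_Jx^J\varphi(T_N^\epsilon)$. Repeating this $b$ times gives $T_{p^bN}^\epsilon\subset\sum_hh\,\varphi^b(T_N^\epsilon)$, where $h$ runs through a finite subset of $T$ independent of $N$ and $\epsilon$. Applying \eqref{small} to the $\theta(he_i)$ gives (iii).
\end{proof}

The module $B_N$ is a quotient of a $p$-adically complete module and a submodule of the separated module $\cE$. So $E_N:=B_N[1/p]$ is a Banach space with unit ball $B_N$. The space $E$ is the increasing union of the $E_N$.

\begin{lemma}\label{lattice}
The $W$-module $L_N$ is finitely generated, and it spans $H^n(M)$ for large $N$.
\end{lemma}

\begin{proof}
The second claim follows from Fact \ref{fact1}(i). For the first, write $E^n_N$ to indicate the degree. The connection is continuous for the $p$-adic topologies. So the closed forms make up a closed subspace $Z_N\subset E_N^n$, and
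\[ G_j:=\{(\beta,\omega)\in E_j^{n-1}\times Z_N\mid\nabla\beta=\omega\} \]
is a Banach space for each integer $j\geq1$. Choose a finite dimensional complement $U$ to the exact forms in $Z_N$. Then $Z_N$ is the union of the images of the maps $G_j\oplus U\to Z_N$. By the theorems of Baire and Banach, one of these maps is surjective and open. Thus every element of $Z_N\cap B_N$ is cohomologous to an element of a fixed bounded subset of $U$.
\end{proof}

Call a $W$-submodule of a $K$-Banach space \emph{compact} if it is the image of a product of copies of $W$ under a continuous map which is semilinear for an automorphism of $W$. As a $W$-module, $T_N^\epsilon$ is such a product. Since $|I|/N-|I|/(2N)\to\infty$, the module $B_N^\epsilon$ is compact in $E_{2N}$. We need the following form of Chevalley's lemma.

\begin{lemma}\label{chev}
Let $S_0\supset S_1\supset\cdots$ be compact submodules of a Banach space with unit ball $B$, and let $S=\bigcap_jS_j$. Then $S_j\subset S+pB$ for large $j$.
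\end{lemma}

\begin{proof}
A product of copies of $W$ is linearly compact, so each $S_j$ is closed. The image of $S_0$ modulo $p^aB$ is a discrete quotient of such a product, so it has finite length. Hence the images of the $S_j$ modulo $p^aB$ are eventually equal to a module $\overline S_a$. The maps $\overline S_{a+1}\to\overline S_a$ are surjective. So each element of $\overline S_1$ lifts to a vector lying in the closure of every $S_j$, that is, to an element of $S$.
\end{proof}

\section{Denominators}

In this section we determine the growth of the lattices $L_N$.

For a real number $\mu$, let $M^\mu$ be the smallest subobject of $M$ such that all generic slopes of $M/M^\mu$ are $<\mu$. It exists because $M$ has finite length and the condition is stable under intersection. Put
\[ \Fil^\mu H^n(M):=\mathrm{Im}\big(H^n(M^\mu)\to H^n(M)\big). \]
This decreasing filtration is stable under $\varphi$, and it jumps only at generic slopes of $M$. If $M$ is irreducible or has a single generic slope, then $M^\mu=M$ for $\mu\leq\mu_+$ and $M^\mu=0$ for $\mu>\mu_+$.

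\begin{theorem}\label{main}
Let $M$ be an overconvergent $F$-isocrystal on $X$. Assume that $n=d$, or that $M$ has a single generic slope. Let $\Lambda$ be a finitely generated $W$-submodule spanning $H=H^n(M)$. Then
\[ L_N\asymp\sum_{\lambda,\mu}p^{-(n+\mu-\lambda)\log_pN}\,(\Lambda\cap\Fil^\mu H\cap H_\lambda), \]
where $\lambda$ runs through the slopes of $H$ and $\mu$ through the generic slopes of $M$.
\end{theorem}

We begin with an estimate valid in all degrees. From now on $M\neq0$, and we abbreviate $m=\lfloor\log_pN\rfloor$.

\begin{proposition}\label{twosided}
For every $M$ and every $n$,
\[ p^{-m(n+\mu_-)}\Lambda\preceq\varphi^{-m}L_N\preceq p^{-m(n+\mu_+)}\Lambda . \]
\end{proposition}

\begin{proof}
Choose $b\geq1$ such that $b\mu_+$ and $b\mu_-$ are integers. Put
\[ \theta=p^{b(n+\mu_+)}\psi^b,\qquad \theta'=p^{-b(n+\mu_-)}\varphi^b. \]
By Lemma \ref{slopes}(i), the $A^\dagger$-module $\sum_j\theta^j\cE$ is a lattice. So we may assume that $\theta\cE\subset\cE$. Let $C$ be the constant of Lemma \ref{move} for $\theta$, and set
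\[ N_j=p^{bj}N_0,\qquad\epsilon_j=\frac12+\sum_{i\geq j}\frac C{N_i},\qquad B^{(j)}=B_{N_j}^{\epsilon_j}. \]
Here we take $N_0\geq\max(C,2s)$ so large that $\epsilon_0<1$ and that $L_{N_0}$ spans $H$. Then
\begin{equation}\label{nested}
B_{N_j}\subset B^{(j)}\subset p^{-1}B_{N_j},\qquad\theta(B^{(j+1)})\subset B^{(j)}.
\end{equation}
As $\theta$ preserves closed forms, $\theta^jL_{N_j}\subset p^{-1}L_{N_0}$. By Lemma \ref{lattice}, this is the upper bound for $N=N_j$.

For the lower bound, use instead a lattice stable under $\theta'$, which again exists by Lemma \ref{slopes}(i). For large $N_0$, Lemma \ref{move}(ii) gives $\theta'^{\,j}B_{N_0}\subset p^{-1}B_{N_j}$ for all $j$. Hence $\theta'^{\,j}\Lambda\preceq L_{N_j}$.

Both bounds extend to all $N$, because $L_N$ increases with $N$ and $\varphi^{m+1}\Lambda\asymp\varphi^m\Lambda$.
\end{proof}

The main point is that, in top degree, the upper bound is attained on $\Fil^{\mu_+}H$.

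\begin{proposition}\label{key}
If $n=d$, then $p^{-m(d+\mu_+)}(\Lambda\cap\Fil^{\mu_+}H)\preceq\varphi^{-m}L_N$.
\end{proposition}

\begin{proof}
Keep $\theta$, the $\theta$-stable lattice $\cE$ and the modules $B^{(j)}$ of the previous proof. Every element $v$ of $E=M\otimes\Omega^d$ has a class $[v]\in H$. For $i\geq0$, define
\[ S^{(i)}:=\bigcap_{j\geq0}\theta^j(B^{(i+j)}), \]
which is a decreasing intersection by \eqref{nested}. Let $H^{(i)}\subset H$ be the $K$-span of the classes of the elements of $S^{(i)}$. The classes of the elements of $S^{(0)}$ lie in $p^{-1}\theta^jL_{N_j}$ for every $j$. It therefore suffices to prove
\begin{equation}\label{goal}
\Fil^{\mu_+}H\subset H^{(0)}.
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{The space $H^{(0)}$ is stable under $\varphi$ and contains the class of every element of $R\cdot S^{(0)}$.}

Lemma \ref{move}(iii), applied to a multiple of $\psi$, gives an integer $a$ with $p^a\psi(B^{(j)})\subset B^{(j)}$ for all large $j$. Since $\psi$ commutes with $\theta$, we get $p^a\psi(S^{(0)})\subset S^{(0)}$. So $H^{(0)}$ is stable under $\psi=\varphi^{-1}$. As it is finite dimensional, it is stable under $\varphi$.

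From $B^{(j)}\subset p^{-1}B^{(i+j)}$ we get $S^{(0)}\subset p^{-1}S^{(i)}$, so $H^{(0)}\subset H^{(i)}$. On the other hand, $\theta^iS^{(i)}\subset S^{(0)}$ and $\theta$ is bijective on $H$, so $\dim H^{(i)}\leq\dim H^{(0)}$. Hence $H^{(i)}=H^{(0)}$ for all $i$.

By Lemma \ref{move}(i) and the formula $f\theta^j(v)=\theta^j(\varphi^{bj}(f)v)$, the module $S^{(i)}$ is stable under multiplication by $T^0_{N_i}$. Every element of $R$ comes from $T_{N_i}^0[1/p]$ for some $i$. Thus $R\cdot S^{(0)}\subset\bigcup_iS^{(i)}[1/p]$, and the claim follows.

\medskip\noindent\textbf{Step 2.} \emph{The $R$-module
\[ M':=\{v\in M\mid[v\otimes\eta]\in H^{(0)}\text{ for all }\eta\in\Omega^d\} \]
is a subobject of $M$, and $S^{(0)}\subset M'\otimes\Omega^d$.}

Let $\partial$ be a vector field and let $\iota_\partial$ denote contraction with it. The formula
\[ \nabla(v\otimes\iota_\partial\eta)=\nabla_\partial(v)\otimes\eta+v\otimes d\iota_\partial\eta \]
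shows that $M'$ is stable under $\nabla$. Since $\varphi\psi=1$ on $H$, we have $[\varphi(v)\otimes\eta]=\varphi[v\otimes\psi(\eta)]$. So $M'$ is stable under $\varphi$ by Step 1. Finally, as $\Omega^d$ is invertible, $M'\otimes\Omega^d$ is the largest $R$-submodule of $E$ all of whose classes lie in $H^{(0)}$. By Step 1, it contains $S^{(0)}$.

\medskip\noindent\textbf{Step 3.} \emph{All generic slopes of $M/M'$ are $<\mu_+(M)$.}

By Lemma \ref{move}(iii), the map $\theta^j:E_{2N_j}\to E_{2N_0}$ is continuous. So the modules $\theta^jB^{(j)}$ are compact in $E_{2N_0}$. Lemma \ref{chev} gives a $j\geq1$ with
\[ \theta^jB^{(j)}\subset S^{(0)}+p\cE . \]
By Nakayama's lemma, $\cE$ is generated over $\varphi^{bj}(A^\dagger)$ by the elements $x^Je_i$ with $J\in\{0,\dots,p^{bj}-1\}^s$. These elements lie in $B^{(j)}$, because $|J|/N_j\leq s/N_0\leq1/2$. Therefore
\[ \theta^j\cE\subset A^\dagger\cdot\theta^jB^{(j)}\subset M'\otimes\Omega^d+p\cE . \]
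The image $\overline\cE$ of $\cE$ in $(M/M')\otimes\Omega^d$ thus satisfies $\theta^j\overline\cE\subset p\overline\cE$. If $M'\neq M$, Lemma \ref{slopes}(ii) gives $\mu_+(M/M')\leq\mu_+(M)-1/(bj)$.

\medskip
By Step 3 we have $M^{\mu_+}\subset M'$. In view of the definition of $M'$, this is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[ U_N=p^{mn}\varphi^{-m}L_N,\qquad V_N=\sum_\mu p^{-m\mu}(\Lambda\cap\Fil^\mu H). \]
The Dieudonn\'e--Manin theorem gives $\varphi^m(\Lambda\cap\Fil^\mu H)\asymp\bigoplus_\lambda p^{m\lambda}(\Lambda\cap\Fil^\mu H\cap H_\lambda)$. So it suffices to prove $U_N\asymp V_N$. If $M$ has a single generic slope, this is Proposition \ref{twosided}.

Let $n=d$. We use induction on the rank of $M$. Put $M_1=M/M^{\mu_+}$, which has smaller rank, and $H'=\Fil^{\mu_+}H$. Since $H^d$ is right exact, $H^d(M_1)=H/H'$. The filtration of $H^d(M_1)$ is the image of that of $H$, because $M_1^\mu=M^\mu/M^{\mu_+}$ for $\mu\leq\mu_+$. Since all $d$-forms are closed, $L_N(M_1)$ is the image of $L_N(M)$, if we use the images of the $e_i$ as generators. The induction hypothesis thus gives
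\[ U_N+H'\asymp V_N+H'. \]
By Propositions \ref{twosided} and \ref{key},
\[ p^{-m\mu_+}(\Lambda\cap H')\preceq U_N\preceq p^{-m\mu_+}\Lambda, \]
and the same bounds hold for $V_N$ by definition. For $u\in U_N$, write $p^Cu=v+h$ with $v\in V_N$, $h\in H'$ and $C$ independent of $N$. The two upper bounds put $h$ in $p^{-m\mu_+-C'}(\Lambda\cap H')$ for a constant $C'$. The lower bound for $V_N$ then gives $U_N\preceq V_N$. The reverse relation follows by symmetry.
\end{proof}

Since $L_N$ increases with $N$, the theorem implies $\lambda\leq n+\mu$ whenever $\Fil^\bullet H\cap H_\lambda$ jumps at $\mu$.

\begin{corollary}\label{cordiv}
Under the assumptions of Theorem \ref{main},
\[ D^n(M)=\sum_{\lambda<n+\mu}\Fil^\mu H\cap H_\lambda. \]
Suppose moreover that $M$ is irreducible or has a single generic slope. Then all slopes of $H$ are $\leq n+\mu_+$ and $D^n(M)=H_{<n+\mu_+}$. So $\Hb^n(\cM)$ is finitely generated if and only if $H=H_{n+\mu_+}$.
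\end{corollary}

\begin{proof}
Take $\cE=\cM\otimes\Omega^n$. By \eqref{small}, we have $\bigcup_NL_N\subset\Hb^n(\cM)\subset p^{-1}\bigcup_NL_N$. Now apply Theorem \ref{main}.
\end{proof}

For $M=R$, this recovers the theorem of Caro--D'Addezio \cite{CD}. Next we pass to polynomial forms, which completes the proof of Theorem \ref{intro1}.

\begin{corollary}\label{corpoly}
Let $n=d$, and let $P_N\subset H^d(M)$ be the $W$-span of the classes $[x^Ie_i]$ with $|I|\leq N$. Then $P_N\asymp L_N$.
\end{corollary}

\begin{proof}
Clearly $P_N\subset p^{-1}L_N$. By Theorem \ref{main}, we have $L_{tN}\asymp L_N$ for each fixed $t>0$. Choose an integer $a\geq1$ with $p^aL_{2N}\subset pL_N$ for large $N$. The terms of degree $>2aN$ of a series in $T_N^0$ add up to an element of $p^aT^0_{2N}$. Hence $L_N\subset P_{2aN}+pL_N$. By Nakayama's lemma $L_N\subset P_{2aN}$, and so $L_N\preceq P_N$.
\end{proof}

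The following is a version of the conjecture of Ertl--Shiho with coefficients and in any dimension. For constant coefficients on a curve, its hypothesis says that the genus is positive.

\begin{corollary}
Let $M$ be irreducible, and suppose that $H^d_{\rig,c}(X,M)\to H^d_{\rig}(X,M)$ is nonzero. Then $D^d(M)\neq0$ or $D^d(M^\vee)\neq0$. If $M^\vee$ is a Tate twist of $M$, then $\Hb^d(\cM)$ is not finitely generated, for any lattice $\cM$.
\end{corollary}

\begin{proof}
Let $\lambda$ be a slope of the image. By Poincar\'e duality \cite{K06}, $d-\lambda$ is a slope of $H^d(M^\vee)$. If both divisible parts vanished, Corollary \ref{cordiv} would give $\lambda=d+\mu_+$ and $d-\lambda=d-\mu_-$. Then $d=\mu_--\mu_+\leq0$, which is absurd. The last assertion holds because $D^d$ does not depend on the Frobenius structure.
\end{proof}

\begin{remark}
Let $X$ be a geometrically connected affine smooth curve of positive genus, and let $\lambda$ be the lowest slope of its Jacobian. By Corollary \ref{corpoly}, the largest denominator which appears when the integral $1$-forms of degree $\leq N$ are reduced to a fixed basis is
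\[ p^{(1-\lambda)\log_pN+O(1)}. \]
So the exponent $\log_pN+O(1)$ in the bounds of \cite{K01} and \cite{DV} is optimal exactly for curves of positive $p$-rank. For supersingular curves the true exponent is $\frac12\log_pN+O(1)$.
\end{remark}

\begin{remark}\label{kummer}
Consider the Kummer isocrystal $M=Ru_1\oplus Ru_2$ on $\mathbf{G}_m$, given by
\[ \nabla u_1=0,\quad\nabla u_2=u_1\otimes dt/t,\quad\varphi(t)=t^p,\quad\varphi(u_1)=u_1,\quad\varphi(u_2)=pu_2. \]
Its only nontrivial subobject is $Ru_1$, so $M^1=M$. The space $H^0(M)=Ku_1$ has slope $0$, and yet the lattices $L_N^0(M)$ are bounded. Hence the formula of Theorem \ref{main} can fail for $n<d$.

Now restrict $M$ to $\mathbf{G}_m\setminus\{1\}$. The class of $u_1\otimes dt/(1-t)$ has slope $1$. By Corollary \ref{cordiv}, it is not infinitely divisible for the subobject $Ru_1$, but it is so for $M$. Thus the extension class affects the denominators, which here come from the Taylor coefficients of $\log t$ at $t=1$.
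\end{remark}

\section{Non-affine varieties}

In this section $X$ is a quasi-projective smooth variety. We abbreviate $H^n(X)=H^n(X,W^\dagger\Omega_X^\bullet)$, and similarly for cohomology with supports. Then $\Hb^n(X)$ is the image of $H^n(X)$ in $H^n(X)_\Q$, and $D^n(X)$ is its divisible part. The Frobenius $\varphi$ acts on the de Rham--Witt complex as $p^bF$ in degree $b$, and it preserves $D^n(X)$. We use the following results.

\begin{fact}\label{fact2}
\begin{enumerate}
\item {\rm\cite{ESp}} For affine $X$, a Frobenius lift induces a quasi-isomorphism from the integral Monsky--Washnitzer complex to $R\Gamma(X,W^\dagger\Omega_X^\bullet)$.
\item {\rm\cite{DLZ}} The complex $R\Gamma(X,W^\dagger\Omega_X^\bullet)_\Q$ computes rigid cohomology, functorially in $X$. Rigid cohomology satisfies \'etale descent {\rm\cite{CT03}} and has slopes $\geq0$ {\rm\cite{CLS}}.
\item {\rm\cite{LZ}} For projective $X$, the group $H^n(X)$ is crystalline cohomology, so it is finitely generated over $W$.
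\item {\rm\cite[I.3]{I}, \cite[III.1]{IR}} The sheaves $W\Omega^b_X$ are torsion free, and closed forms are locally in the image of $F$. The map $W\Omega_X^\bullet/p^m\to W_m\Omega_X^\bullet$ is a quasi-isomorphism. The cohomology sheaves of $W_m\Omega_X^\bullet$ are, as abelian sheaves, successive extensions of finitely many vector bundles.
\end{enumerate}
\end{fact}

By (i) and the comparison of de Rham and crystalline cohomology, the inclusion $W^\dagger\Omega_X^\bullet\subset W\Omega_X^\bullet$ is a quasi-isomorphism modulo $p^m$, for every $m$.

\begin{theorem}\label{open}
\begin{enumerate}
\item Suppose that $H^a(X,\mathcal F)=0$ for all coherent sheaves $\mathcal F$ and all $a>q$. Then $D^n(X)\supset H^n_{\rig}(X/K)_{<n-q}$.
\item Suppose that $X=Y\setminus Z$, where $Y$ is a projective smooth variety and $Z$ is closed of codimension $\geq c\geq1$. Then $D^n(X)\subset H^n_{\rig}(X/K)_{<n-c+1}$.
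\end{enumerate}
\end{theorem}

The two bounds agree when $q=c-1$. This is the case if $Z$ has codimension $c$ and is an intersection of $c$ ample divisors, since $X$ is then covered by $c$ affine open sets. It is also the case if $Z$ is finite and nonempty, by Lichtenbaum's theorem \cite{Kl}: a non-proper variety of dimension $d$ admits $q=d-1$. So Theorem \ref{intro2} follows.

The proof of (i) combines two devices used in \cite{CD}, divided Frobenii and gluing of integral and rational cohomology.

\begin{proof}[Proof of Theorem \ref{open}{\rm(i)}]
Put $j=n-q$. We may assume $j>0$. The sheaves $W_m\Omega_X^b$ are coherent on a nilpotent thickening of $X$. So their cohomology vanishes in degrees $>q$, and the transition maps are surjective on $H^q$. Passing to the limit gives $H^a(X,W\Omega_X^b)=0$ for $a>q$. Hence $H^n(X,W\Omega_X^{<j})=0$, and
\[ H^n(X,W\Omega_X^{\geq j})\to H^n(X,W\Omega_X^\bullet) \]
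is surjective. The operator $p^{-j}\varphi$ acts on the complex $W\Omega_X^{\geq j}$. So it preserves the image $I$ of $H^n(X,W\Omega_X^\bullet)$ in $H^n(X,W\Omega_X^\bullet)_\Q$.

We claim that $\Hb^n(X)$ is the inverse image of $I$ in $H^n(X)_\Q$. The cone $\mathcal C$ of $R\Gamma(X,W^\dagger\Omega_X^\bullet)\to R\Gamma(X,W\Omega_X^\bullet)$ has uniquely divisible cohomology. Let $u\in H^n(X)_\Q$ and $z\in H^n(X,W\Omega_X^\bullet)$ have the same image in $H^n(X,W\Omega_X^\bullet)_\Q$. Then $z$ vanishes in $H^n(\mathcal C)$, so it lifts to $u'\in H^n(X)$. The difference $u-u'$ comes from $H^{n-1}(\mathcal C)$, hence from $H^n(X)$. This proves the claim.

Thus $\Hb^n(X)$ is stable under $p^{-j}\varphi$. It contains a lattice in $H^n_{\rig}(X/K)_{<j}$, where $p^{-j}\varphi$ has negative slopes. So it contains this whole subspace.
\end{proof}

For (ii) we need two lemmas on cohomology with supports, one rational and one on torsion. Let $Y$, $Z$ and $c$ be as in the theorem.

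\begin{lemma}\label{support}
The slopes of $H^i_Z(Y)_\Q$ lie in $[c,i-c]$. The image of $H^i_Z(Y)$ in $H_Z^i(Y)_\Q$ contains no nonzero $K$-subspace of the part of slope $i-c$.
\end{lemma}

\begin{proof}
First consider the pair $(S\times\mathbf A^e,S\times0)$, with $S$ affine and smooth. By Fact \ref{fact2}(i), its cohomology with supports is computed by the \v Cech complex of the Monsky--Washnitzer complexes of the open sets $\{\prod_{a\in J}t_a\neq0\}$, for $J\subset\{1,\dots,e\}$. We use the Frobenius lifts with $t_a\mapsto t_a^p$. Taking the constant coefficient of $d\log t_1\wedge\dots\wedge d\log t_e$ in the last term defines a $W$-linear map
\[ \mathrm{Res}:H^i_{S\times0}(S\times\mathbf A^e)\to H^{i-2e}(S),\qquad\mathrm{Res}\circ\varphi=p^e\varphi\circ\mathrm{Res}. \]
Termwise integration of overconvergent Laurent series shows that $\mathrm{Res}\otimes\Q$ is bijective. The slopes of $H^{i-2e}(S)_\Q$ lie in $[0,i-2e]$, and $D^{i-2e}(S)$ has no part of slope $i-2e$. This follows from Fact \ref{fact2}(ii) and Corollary \ref{cordiv}, and is trivial if $\dim S=0$. So both assertions hold for this pair, for every $c\leq e$.

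In general, each generic point of $Z$ has an affine neighbourhood $U$ such that $S=Z\cap U$ is irreducible and smooth, of codimension $e\geq c$. After shrinking $U$, there are \'etale maps $U\leftarrow U'\to S\times\mathbf A^e$ for which the inverse images of $S$ and of $S\times0$ coincide and map isomorphically to $S$. These maps induce isomorphisms on cohomology with supports. Indeed, they do so for the complexes modulo $p$ by excision for coherent sheaves, and rationally by Fact \ref{fact2}(ii). So both assertions hold for $(U,S)$.

Choosing such a pair $(U_\alpha,S_\alpha)$ for each generic point, we get an exact sequence
\[ H^i_{Z'}(Y)\to H^i_Z(Y)\to\bigoplus_\alpha H^i_{S_\alpha}(U_\alpha), \]
where $Z'$ has codimension $\geq c+1$. The bound on slopes follows by descending induction on $c$. Applied to $Z'$, it shows that the second map is rationally injective on the part of slope $i-c$. This gives the second assertion.
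\end{proof}

\begin{lemma}\label{torsion}
Put $j=n-c+1$ and $G=H^n_Z(Y,W^\dagger\Omega_Y^\bullet\otimes\Q_p/\Z_p)$. If $j\leq0$, then $G=0$. If $j>0$, there is a locally nilpotent additive operator $\Psi$ on $G$ with $\varphi\Psi=p^j$.
\end{lemma}

\begin{proof}
We have $G=\varinjlim_mH^n_Z(Y,W\Omega_Y^\bullet/p^m)$. For a vector bundle on $Y$, the groups $H_Z^a$ vanish for $a<c$. So Fact \ref{fact2}(iv) gives
\[ H^n_Z(Y,W\Omega_Y^\bullet/p^m)=H^n_Z(Y,\tau_{\leq j-1}(W\Omega_Y^\bullet/p^m)). \]
This settles the case $j\leq0$.

For $j>0$, define $\Psi=p^{j-1-b}V$ in degree $b\leq j-1$. It commutes with $d$, because $Vd=p\,dV$. It also preserves the $(j-1)$-forms which are closed modulo $p^m$. Indeed, if $dx=p^my$, then $y$ is closed, so locally $y=Fz$. Then $p\,dVx=Vdx=p^{m+1}z$, so $dVx=p^mz$.

Thus $\Psi$ acts on the truncated complexes, compatibly in $m$, and $\varphi\Psi=p^{j-1}FV=p^j$. The composite of $\Psi^m$ with the quasi-isomorphism to $\tau_{\leq j-1}W_m\Omega^\bullet_Y$ is zero. Hence $\Psi^m$ kills the $m$-th term of the direct system.
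\end{proof}

\begin{proof}[Proof of Theorem \ref{open}{\rm(ii)}]
Put $j=n-c+1$, and let $D'$ be the part of $D^n(X)$ of slopes $\geq j$. We must show that $D'=0$. Consider the exact sequence
\[ H^n(Y)\to H^n(X)\xrightarrow{\ \partial\ }H_Z^{n+1}(Y)\to H^{n+1}(Y). \]
By Lemma \ref{support} with $i=n+1$, the map $\partial_\Q$ kills $D'$. So $D'$ lies in the image $P$ of $H^n(Y)_\Q$. Let $\pi:P\to P':=P/P_{<j}$ be the projection, which is injective on $D'$. It suffices to show that $\pi(\Hb^n(X)\cap P)$ is bounded.

The slopes of $P'$ are $\geq j$, and $H^n(Y)$ is finitely generated. So there is a $W$-lattice $\Lambda\subset P'$ which contains the image of $H^n(Y)$ and is stable under $\theta=p^{-j}\varphi$. Let $\mathcal T$ be the torsion subgroup of $H_Z^{n+1}(Y)$, and put $\mathcal T_0=\mathcal T\cap\mathrm{Im}(\partial)$. An element $x\in H^n(X)$ maps into $P$ if and only if $\partial x\in\mathcal T_0$. The rule $\partial x\mapsto\pi(x)$ therefore defines a $\varphi$-equivariant map
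\[ f:\mathcal T_0\to P'/\Lambda, \]
and we have to show that a power of $p$ kills $f$.

Choose $a$ such that $p^a$ kills the torsion of $H^{n+1}(Y)$. Then $p^a\mathcal T\subset\mathcal T_0$. The Bockstein map $\delta:G\to\mathcal T$ is surjective and commutes with $\varphi$. If $j\leq0$, Lemma \ref{torsion} gives $\mathcal T=0$ and we are done. If $j>0$, put $g(t)=p^jf(p^a\delta t)$ for $t\in G$. Then
\[ \theta g(\Psi t)=\varphi f(p^a\delta\Psi t)=f(p^a\delta\varphi\Psi t)=g(t). \]
So $g(t)=\theta^mg(\Psi^mt)$ for all $m$, and this is zero for large $m$. Hence $p^{a+j}f=0$.
\end{proof}

We deduce another form of the conjecture of Ertl--Shiho in higher dimension, in which the part of slopes $<1$ in the middle cohomology takes the place of the genus.

\begin{corollary}
For a projective smooth variety $Y$ of dimension $d\geq1$, the following are equivalent.
\begin{enumerate}
\item $H^d_{\rig}(Y/K)$ has a slope $<1$.
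\item For every nonempty open subset $X\neq Y$, the $W$-module $\Hb^d(X)$ is not finitely generated.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{support}, cohomology with supports in $Y\setminus X$ has slopes $\geq1$. So $Y$ and $X$ have the same part of slopes $<1$. By Theorem \ref{open}(i) with $q=d-1$, this part lies in $D^d(X)$. By Theorem \ref{open}(ii), it equals $D^d(X)$ when $Y\setminus X$ is a closed point.
\end{proof}

\begin{remark}\label{strict}
If $q>c-1$, either inclusion in Theorem \ref{open} can be strict. Let $E$ be an elliptic curve.

For $X=(E\setminus\{0\})\times\mathbf P^1$ the least possible $q$ is $1$. Here $D^1(X)\neq0$ by pullback from $E\setminus\{0\}$, so (i) is strict for $n=1$.

For $X=E\times(\mathbf P^2\setminus\{z\})$, with $z$ a rational point, we have $c=2$. The space $H^3_{\rig}(X/K)\cong H^1_{\rig}(E/K)(-1)$ has a slope $<2$. It injects into the cohomology of the projective surface $E\times\ell$, where $\ell$ is a line missing $z$. Hence $D^3(X)=0$, and (ii) is strict for $n=3$.
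\end{remark}

\end{document}
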